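# Rational blow-downs and symplectic fillings of surface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stipsicz, Szabó and Wahl showed that a plumbing tree which can be rationally blown down lies in one of seven families, three of which are produced by arbitrary sequences of blow-ups. We attach an integer, the height, to such a sequence, and show that for rational graphs only height one can occur. We then decide which rational trees admit a symplectic rational homology disk filling, outside one explicit residual class. The answer includes six two-parameter families of graphs with two nodes, five of them new. We also construct fillings for three infinite families in the residual class.

## 1. Introduction

A negative-definite plumbing tree of spheres $\Gamma$ defines a 4-manifold $M_\Gamma$. Its boundary $Y_\Gamma$ is the link of a normal surface singularity and carries a canonical contact structure $\xi_{\rm can}$. We call $\Gamma$ *fillable* if $(Y_\Gamma,\xi_{\rm can})$ has a symplectic filling which is a rational homology disk. Such a filling extends the rational blow-down of Fintushel and Stern [FS] to symplectic configurations with graph $\Gamma$, see [PSt]. The trees in our theorems are minimal, that is, all decorations are at most $-2$. A *node* is a vertex of valency at least three.

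The main theorem of Stipsicz, Szabó and Wahl [SSW, Theorem 1.8] places every fillable tree in
$$\mathcal G\cup\mathcal W\cup\mathcal N\cup\mathcal M\cup\mathcal A\cup\mathcal B\cup\mathcal C .$$
The first four families consist of chains and three-legged stars. They come from singularities with rational homology disk smoothings, so they are fillable. The last three contain graphs with any number of nodes.

Bhupal and Stipsicz [BS] determined the star-shaped graphs with such smoothings. Recently Beke, Park, Shin and Stipsicz [BPSS] and Park and Shin [PSh] proved Wahl's conjecture that there are no others. The symplectic problem has a different answer: Beke, Plamenevskaya and Starkston [BPS] found a two-parameter family of fillable graphs in $\mathcal C$ with two nodes. They suggested that similar families should exist, and that an induction might give arbitrarily many nodes. In the other direction, Beke [Be] excluded certain graphs with at most four nodes, all having very negative decorations.

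To state our results we recall the last three families. Each starts from a star with a central $(-1)$-vertex $c$ and three leaves.

| family | decorations of the leaves | $k$ | $d$ | Kodaira fiber |
|---|---|---|---|---|
| $\mathcal A$ | $-3,-3,-3$ | 3 | 3 | IV |
| $\mathcal B$ | $-2,-4,-4$ | 2 | 4 | III |
| $\mathcal C$ | $-2,-3,-6$ | 1 | 6 | II |

**Definition 1.1.** A *presentation* of $\Gamma$ is a sequence of blow-ups of one of these stars, each performed at the current $(-1)$-vertex or at an edge containing it. The last $(-1)$-vertex $v$ is then given the decoration $-(k+1)$, and the result is $\Gamma$.

Every vertex $x$ receives a *height* $h_x$:

- The center $c$ has height 1, and the three leaves have height 0.
- Blowing up an edge $xy$ creates a vertex of height $h_x+h_y$.
- Blowing up a vertex $x$ creates a vertex of height $h_x-1$.

The height of the presentation is $h_v$.

We write $[a_1,\dots,a_r]$ for the chain with decorations $-a_i$, and $2^s$ for a string of $s$ twos.

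**Definition 1.2.**

- $\mathcal E$ consists of the graphs with a presentation of height one which contains at most one vertex blow-up and does not end with one. Those with a vertex blow-up are shown in Figure 1. There $-n,-n',-n''$ are the three leaves in any order, $b\ge0$ and $p\ge2$. The others are three-legged stars.
- $\mathcal V$ consists of the graphs with a presentation of height one which ends with a vertex blow-up.
- $\mathcal V_0\subset\mathcal V$ consists of the graphs of Figure 2, where the three leaves are $-d,-n',-n''$ and $b\ge0$.

```
 -n'                       -(n+b)
    \                      /
     -2 --- [2^(b-1)] --- -3                           Figure 1
    /                      \
 -n''                      [2^(p-2), k+1, p]

 -n'                              -(k+1)
    \                             /
     -2 --- [2^(b-1)] --- -3 --- -2                    Figure 2
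    /                             \
 -n''                             [2, d+b+1]
```

For $b=0$, the segment from the left node to the $(-3)$-vertex is replaced by a single $(-3)$-vertex.

Our first result needs no symplectic structure. Recall that $\Gamma$ is *rational* if it is the graph of a rational singularity.

**Theorem 1.3.** *Let $\Gamma$ be rational. Suppose that $Y_\Gamma$ bounds a smooth rational homology disk over which the spin$^c$ structure of $\xi_{\rm can}$ extends. Then $\Gamma\in\mathcal G\cup\mathcal W\cup\mathcal N\cup\mathcal M$, or $\Gamma$ has a presentation of height one.*

The star-shaped graphs of height one all lie in $\mathcal E$ and appear on the list of [BS]. For rational stars, Theorem 1.3 therefore recovers that list from a smooth hypothesis. A symplectic filling gives more.

**Theorem 1.4.** *Every fillable rational tree lies in $\mathcal G\cup\mathcal W\cup\mathcal N\cup\mathcal M\cup\mathcal E\cup\mathcal V$.*

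**Theorem 1.5.** *For every $\Gamma\in\mathcal E\cup\mathcal V_0$, the contact manifold $(Y_\Gamma,\xi_{\rm can})$ has a Stein filling which is a rational homology disk.*

For $b\ge1$, Figure 1 gives six two-parameter families with two nodes. The family in $\mathcal C$ with $n=6$ is that of [BPS]. The other five, and the three families of Figure 2, appear to be new. By [BPSS], none of these fillings is a Milnor fiber. Attaching a further leg to Figure 1 in the same manner preserves height one, but by Theorem 1.4 the resulting graphs with three nodes are fillable only if they also lie in $\mathcal V$. Proposition 4.1 is the precise obstruction.

**Corollary 1.6.**

1. *A rational tree outside $\mathcal V$ is fillable if and only if it lies in $\mathcal G\cup\mathcal W\cup\mathcal N\cup\mathcal M\cup\mathcal E$. In that case it has at most two nodes.*
2. *A tree, rational or not, with no node decorated $-2$ is fillable if and only if it is the graph of a singularity with a rational homology disk smoothing.*

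**Remark 1.7.** This falls short of a classification of all fillable trees. We do not decide the graphs in $\mathcal V\setminus\mathcal V_0$ or the non-rational graphs in $\mathcal A\cup\mathcal B\cup\mathcal C$. In particular, we do not bound the number of nodes of a fillable graph in these two classes.

The paper is organized as follows. Section 2 places the graphs in Kodaira fibers and proves Theorem 1.3, using the correction term argument known as cubiquity [GO, Theorem 6.1]. Section 3 constructs the fillings, guided by the relation between rational blow-downs and logarithmic transforms found in [FS]. For the weighted homogeneous graphs on degenerations of elliptic surfaces, see [CU]. Section 4 proves Theorem 1.4. It combines exceptional spheres, in the spirit of [Li, BS], with Casson–Gordon signatures [CG].

## 2. Plumbing trees and elliptic fibers

### 2.1. Embeddings

Let $K$ be the canonical class, so that $K\cdot x=-2-x^2$ for every vertex $x$. Define the rational cycle $x^*$ by $x^*\cdot y=-\delta_{xy}$. The meridians $g_x$ generate $H_1(Y_\Gamma)$, with relations $-x^2\,g_x=\sum_{y\sim x}g_y$. We use the classification of [SSW] in the following form.

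**Theorem 2.1** ([SSW]). *Suppose that the lattice of $\Gamma$ is embedded in the negative-definite diagonal lattice $\mathbb Z^{|\Gamma|}$ so that $K$ is the sum of the basis vectors. Then $\Gamma\in\mathcal G\cup\mathcal W\cup\mathcal N\cup\mathcal M$, or $\Gamma$ has a presentation with $kv^*\in\mathbb Z^{|\Gamma|}$.*

The last clause comes from the proofs of [SSW, Theorems 3.12, 6.1 and 6.8], which treat one embedding at a time. They identify $v$ as a basis vector minus a sum of $k$ basis vectors, this sum being orthogonal to all other vertices. The sum is therefore $-kv^*$.

### 2.2. Heights

Let $t\colon U\to D^2$ be an elliptic fibration with a single singular fiber $F$, of the type listed in the table. Resolving the singular point of $F$ gives the initial star. The curve $c$ has multiplicity $d$, and a leaf decorated $-n$ has multiplicity $j=d/n$.

Perform the blow-ups of a presentation, and then blow up $k$ general points of $v$, creating curves $e_1,\dots,e_k$. The total transform of $F$ is supported on $\Gamma\cup e_1\cup\dots\cup e_k$. Let $m_x$ be the multiplicity of a curve $x$ in it, and let $\kappa_x$ be the coefficient of $x$ in the relative canonical divisor. Then
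$$h_x=m_x-\kappa_x-1,$$
since both sides agree on the initial star and obey the same recursion. Put $m=m_v$. We have
$$F=m\,(kv^*+e_1+\dots+e_k).\tag{2.1}$$

A vertex created by edge blow-ups between $x$ and $y$ is written $rx+sy$, each new vertex being the sum of its two neighbors. Multiplicity and height are linear in this notation.

**Lemma 2.2.** *Every integral cycle $A$ supported on the total transform of $F$ satisfies $A^2\le K\cdot A$. If equality holds, then $A=rF+A'$, where $r\in\mathbb Z$, the cycle $A'$ is effective or zero, and the coefficient of $e_1$ in $A'$ is at most $m-h_v$.*

*Proof.* Write $A=A_0+\sum n_iD_i$, where $A_0$ is pulled back from $U$ and the $D_i$ are the total transforms of the exceptional curves. Then
$$A^2-K\cdot A=A_0^2-\sum n_i(n_i-1)\le0 .$$
Equality means that $A_0\in\mathbb ZF$ and every $n_i\in\{0,1\}$. The coefficient of $e_1$ in $\sum D_i$ is $\kappa_{e_1}=m-h_v$. ∎

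**Lemma 2.3.** *The graph $\Gamma$ is rational if and only if $h_v\ge1$. This remains true with any positive number of final blow-ups in place of $k$.*

*Proof.* By Artin's criterion [Ar], rationality means that $l^2+K\cdot l<0$ for all cycles $l>0$ on $\Gamma$.

Let $h_v\ge1$, and apply Lemma 2.2 to $A=-l$. If equality held, the vanishing of the coefficient of $e_1$ would force $r=0$. Then $-l\geq0$, which is absurd.

For the converse, suppose first that every $(-1)$-vertex of height zero in the presentation is followed by an edge blow-up. Induction shows that all heights are non-negative and that edge blow-ups create positive heights. Hence $h_v\ge1$.

Otherwise, stop at the first $(-1)$-vertex $w$ of height zero that is not followed by an edge blow-up. At that moment $l=\sum(h_x+1)x$ is positive and numerically equal to $-K$, so $l^2+K\cdot l=0$. The remaining steps change this subgraph only in the decoration of $w$. Since $w$ has coefficient one in $l$, this does not affect $l^2+K\cdot l$. So $\Gamma$ is not rational. ∎

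### 2.3. The proof of Theorem 1.3

We use two results of Némethi [Ne] for rational $\Gamma$. First, $Y_\Gamma$ is an $L$-space. Second, its correction terms are
$$d(Y_\Gamma,\mathfrak s)=\max\tfrac14\left(K'^2+|\Gamma|\right),$$
where $K'$ runs over the characteristic classes of $M_\Gamma$ inducing $\mathfrak s$. For the spin$^c$ structure induced by $K$, the maximum is attained at $K$.

**Proposition 2.4.** *Let $\Gamma$ and the rational homology disk $B$ be as in Theorem 1.3, with $\Gamma\notin\mathcal G\cup\mathcal W\cup\mathcal N\cup\mathcal M$. Then $\Gamma$ has a presentation of height one with $kg_v=0$ in $H_1(B)$.*

*Proof.* The correction term vanishes on spin$^c$ structures that extend over $B$ [OS1]. Hence $K^2=-|\Gamma|$. By Donaldson's theorem [Do], the lattice of $M_\Gamma\cup-B$ is diagonal. It contains $K$ as a characteristic vector of square $-|\Gamma|$, so $K$ is the sum of a suitable basis.

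Theorem 2.1 gives a presentation for which $kv^*$ lies in this lattice. Thus $kg_v$ bounds in $B$. By Lemma 2.3, $h_v\ge1$.

The characteristic vector $K-2kv^*$ also induces a spin$^c$ structure that extends over $B$. By the formula for the correction term, there is an $A\in kv^*+\mathbb Z\langle\Gamma\rangle$ with $(K-2A)^2=K^2$, that is, $A^2=K\cdot A$.

The fiber $F$ is orthogonal to $K$ and to all its components. By (2.1), $A-F/m$ is therefore an integral cycle for which equality holds in Lemma 2.2. Its coefficient at $e_1$ is $-1$. Hence $-1$ is congruent modulo $m$ to an integer between $0$ and $m-h_v$, and so $h_v\le1$. ∎

## 3. Constructions of rational homology disks through torus braids

The star-shaped graphs in $\mathcal E$ have rational homology disk smoothings [BS], whose Milnor fibers are Stein fillings. It remains to treat Figures 1 and 2.

### 3.1. Diagrams

Let $T=\mathbb R^2/\mathbb Z^2$, with the usual compass directions. A *diagram* consists of a closed braid $L\subset T\times S^1$ together with simple closed curves in distinct fibers, essential in $T$ and disjoint from $L$.

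Surgery on these curves, with framing $-1$ relative to the fibers, inserts right-handed Dehn twists into the monodromy. A diagram thus represents a torus bundle with a link transverse to its fibers. We give $L$ the *flat framing*, defined by a constant vector field on $T$. Surgery on $L$ with this framing produces a 3-manifold with a rational open book. This open book supports a unique contact structure up to isotopy [BEV, Theorem 1.7].

Besides fiber-preserving isotopy, we use one move.

**Slide.** Suppose that a curve $\gamma$ of the diagram is a geodesic. Let $\gamma'$ be a parallel geodesic such that an annulus between them contains exactly one point of $L$. Replace $\gamma$ by $\gamma'$, and let this point travel once around the annulus, with $\gamma$ on its right.

The twists along $\gamma$ and $\gamma'$ differ by exactly this point-push. The push is a translation near the point, so the framed link in the torus bundle is unchanged. For the same reason, we may slide a thin tube together with all the strands inside it.

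**Lemma 3.1.** *Suppose that a diagram consists of $k$ parallel closed geodesics and $k+1$ curves, and that the resulting 3-manifold is a rational homology sphere. Then the supported contact structure has a Stein filling which is a rational homology disk.*

*Proof.* Translation along $L$ identifies its exterior with $P\times S^1$, where $P$ is a torus with $k$ holes. The flat framing is the product framing. So surgery on $L$ alone gives $\partial(P\times D^2)$.

The usual Reeb field on the boundary of this Stein domain is tangent to the $S^1$-factor away from the binding $\partial P\times\{0\}$, and is transverse to our pages. Hence the rational open book supports the Stein fillable contact structure.

Legendrian realize the $k+1$ curves on their pages, and attach Stein handles along them. This inserts the required twists. Both steps are local near a page, so they work as for ordinary open books.

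The resulting Stein domain has Euler characteristic $-k+(k+1)=1$. It has $b_3=0$, and $b_1=0$ because the boundary surjects on its first homology. Hence $b_2=0$. ∎

### 3.2. Diagrams for the canonical contact structure

Let $Y_0=\partial U$. A *curvetta* of a curve $x$ is a holomorphic disk meeting $x$ transversely at a general point. Its boundary is a knot $\lambda_x\subset Y_0$, transverse to the fibers.

Let $\vartheta$ be the Hamiltonian vector field of $t$ with respect to a nowhere-vanishing holomorphic 2-form on $U$. It is translation invariant on each smooth fiber, and we also call the framing it defines flat. In local coordinates with $t=X^{m_x}$, the form is $X^{\kappa_x}dX\wedge dY$ up to a unit. So $\vartheta$ is $X^{h_x}\partial_Y$ up to a unit. The flat framing of $\lambda_x$ therefore exceeds the framing by nearby curvettas by $h_x$.

Now let $h_v=1$, so that $h_{e_i}=0$. The curvettas of the $e_i$ are the cocores of the handles which complete $M_\Gamma$ to the blown-up $U$. Thus $Y_\Gamma$ is flat surgery on $L=\bigcup\lambda_{e_i}$. This link consists of $k$ parallel copies of $\lambda_v$, with one negative full twist relative to the flat framing.

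The associated rational open book is the Milnor open book of the function $t$ on the singularity obtained by contracting $\Gamma$. It supports $\xi_{\rm can}$. Indeed, on the normalized cover $t=s^m$, which is unbranched off the singular point, $s$ has an isolated singularity. The adapted contact form of [CNP, Section 3] is the standard form multiplied by a function of $|s|$, so it descends.

Next we identify $\lambda_v$. Let $w$ be a leaf of height zero with decoration $-n$, attached to $u$. The plumbing has coordinates $(X,Y)$ along $w\setminus u$, with $t=X^{m_w}$, and coordinates $(XY^n,1/Y)$ at $u\cap w$. A curvetta of $ru+sw$ is given by $X=\sigma^{nr+s}$, $Y=\mathrm{const}\cdot\sigma^{-r}$. Hence $\lambda_{ru+sw}$ is the $(nr+s,-r)$-cable of $\lambda_w$ in the flat framing. This gives the following descriptions, with $w$ a leaf of the initial star.

- In Figure 1, $\lambda_v$ is the $(p,-1)$-cable of the $(n+b,-1)$-cable of $\lambda_w$.
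- In Figure 2, $v$ comes from one vertex blow-up of $2c+(2b+1)w$, where $m_w=1$. So $\lambda_v$ is the $(2d+2b+1,-2)$-cable of $\lambda_w$.

**Lemma 3.2.** *Let $w$ be a leaf of the initial star, of multiplicity $j$. The framed knot $\lambda_w\subset Y_0$ has a diagram with one vertical geodesic $\beta$ and $k$ copies, in adjacent fibers, of the horizontal geodesic $\alpha=S^1\times\{\frac12\}$. In it $\lambda_w$ is a closed geodesic meeting each fiber in $j$ equally spaced points of $S^1\times\{0\}$.*

*Proof.* For types II, III and IV use, respectively,
$$y^2=x^3+\epsilon^2x^2+t,\qquad y^2=(x^2-\epsilon^2)^2+t,\qquad xy(x+y-\epsilon)=t .$$
At $\epsilon=0$ these are the Kodaira fibrations. For small $\epsilon>0$ there is a fiber of type $I_k$ over $0$, giving the $k$ copies of $\alpha$, and a nodal fiber over some $t_1<0$. The vanishing cycle $\beta$ of the latter is the real oval for $t_1<t<0$. It passes once through each of the $k$ necks.

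For $j=1$, take a section at infinity as the curvetta. It is a single point off $\alpha\cup\beta$, and the claim follows.

For $j=2$, take the line $x=0$ in type II and $x=\epsilon$ in type III. For $j=3$, take $y=\epsilon x$. On these lines $t=y^2$ or $t=-x^3$. So their $j$ points are distinct for $t\ne0$, and they miss the oval for $t_1<t<0$.

Near $t=0$ these points lie in one neck. In a suitable real Morse coordinate $z$ there, they are asymptotically equally spaced on a circle, and they rotate by $1/j$ as $t$ circles $0$. The oval is a ray in $z$. The twist along $\alpha$ can be placed to one side of the circle, and this is the stated diagram.

Finally, $\vartheta$ is invariant on the fibers and is $z\partial_z$ up to a unit in the neck. So it gives the flat framing of the diagram. ∎

### 3.3. The proof of Theorem 1.5

We first regard the $k$ copies of $\alpha$ as one curve. We show that one slide over $\beta$, followed by one over $\alpha$, turns $\lambda_v$ into a geodesic.

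**A $(p,-1)$-cable.** Let $\lambda$ be a closed geodesic, and let $\gamma$ be a geodesic curve of the diagram, drawn vertically. Assume that in every fiber the points of $\lambda$ lie on distinct vertical circles.

To draw the cable, replace each point by $P_1,\dots,P_p$, ordered from south to north on a short vertical segment. Once along $\lambda$, perform the clockwise motion $R$ in which $P_i$ advances to $P_{i+1}$ and $P_p$ returns to $P_1$ on the east side. Let this happen near the fiber of $\gamma$, in the segment immediately west of $\gamma$.

Slide $P_p$ over $\gamma$ on its way back. Its path becomes isotopic to the northward path around $T$. The new knot lies in the torus swept out by the vertical circles through $\lambda$. Linear interpolation in this torus preserves the order of the strands, and straightens the knot to a geodesic of class $p[\lambda]+[\gamma]$.

**Figure 1.** Apply this to the $(n+b,-1)$-cable of $\lambda_w$, with $\gamma=\beta$. After the slide the knot crosses the level $S^1\times\{\frac12\}$ exactly once, at the time of the slide. We keep this crossing fixed while straightening, so $\alpha$ is not disturbed.

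The resulting geodesic winds once vertically. Its points therefore lie on distinct horizontal circles in every fiber. So the same argument, rotated by a right angle, straightens its $(p,-1)$-cable by a slide over $\alpha$.

**Figure 2.** Here $j=1$, and the cable is the braid $R^2$ on $2r+1$ points, where $r=d+b$. Let $A$ be the motion in which $P_{r+1}$ runs clockwise around $P_{r+2},\dots,P_{2r+1}$. We claim that $R^2$ is conjugate to $A$ followed by $R$.

Both braids can be drawn as points advancing one step along a clockwise limaçon, with $r+1$ points on its outer loop and $r$ on its inner loop.

- For $R^2$, place $x_0,\dots,x_{2r}$ clockwise on a circle and push the odd-numbered points slightly inward.
- For $A$ followed by $R$, the paths of the points already form such a curve, with $P_{r+2},\dots,P_{2r+1}$ on the inner loop.

In both cases the point entering the inner loop passes the double point before the one leaving it. These data determine the braid up to conjugacy, which proves the claim.

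Now slide the returning point of $R$ over $\beta$ as before. Slide $P_{r+1}$ over $\alpha$ at the northernmost point of the motion $A$. This turns $A$ into a westward trip of $P_{r+1}$ along its own horizontal circle. The points now lie on distinct horizontal circles at all times, and are shifted cyclically northward. Straightening the vertical coordinate and then the horizontal one gives a geodesic.

**Passing to $k$ components.** The link $L$ lies in a thin tube around $\lambda_v$. Carry this tube through all the moves preceding the slide over $\alpha$, and move the negative full twist of $L$ to the place of that slide.

Arrange the strands $Q_1,\dots,Q_k$ on a short segment perpendicular to $\alpha$, with $Q_k$ nearest to it. The negative full twist is the product of the clockwise loops of $Q_i$ around $Q_{i+1},\dots,Q_k$. Slide $Q_i$ over the $i$-th copy of $\alpha$ during its loop. This replaces the loop by a straight trip parallel to $\alpha$.

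Together these trips are the slide of the whole tube, with no twist remaining. We end with $k$ parallel geodesics and $k+1$ curves, and Lemma 3.1 applies. ∎

## 4. Graphs with two vertex blow-ups

By Proposition 2.4, Theorem 1.4 follows from the next statement.

**Proposition 4.1.** *Suppose that a presentation of $\Gamma$ has height one, contains at least two vertex blow-ups, and ends with an edge blow-up. Then $(Y_\Gamma,\xi_{\rm can})$ has no symplectic rational homology disk filling $B$ with $kg_v=0$ in $H_1(B)$.*

Suppose that $B$ exists. Since $Y_\Gamma$ is a rational homology sphere, we may take $B$ to be a strong filling [OO].

Let the last vertex blow-up take place at $u$ and create $w$. Then $v=ru+sw$ with $r,s\ge1$, and $1=rh_u+s(h_u-1)$. Hence $h_u=r=1$. With $p=s+1$, the vertex $u$ has decoration $-3$ and carries the leg $[2^{p-2},k+1,p]$, whose last two vertices are $v$ and $w$.

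Let $\Gamma'$ be obtained by deleting this leg and decorating $u$ by $-2$. It is rational by Lemma 2.3.

### 4.1. An exceptional sphere

Take a rational elliptic surface containing $F$, and perform the blow-ups that create $u$. Blow up a general point of $u$, creating a curve $e$. The fiber is now supported on $\Gamma'\cup e$.

Over a second general point of $u$, blow up further to create the chain
$$[2^{p-2},k+1,p,\,1,\,2^{p-2},3,2^{k-2}]\quad(k\ge2),\qquad [2^{p-2},2,p,\,1,\,2^{p-2}]\quad(k=1).$$
The resulting surface $X$ contains $\Gamma$. Let $\varepsilon$ be the $(-1)$-curve of the chain, and let $\Delta_1,\dots,\Delta_N$ be the curves following it, so that $N=p+k-3$.

Let $C=\Delta_{N+1}$ be a curvetta of the last curve of the chain. It is a curvetta of $u$ blown up $\ell$ times, where $\ell=p$ for $k\ge2$ and $\ell=p+1$ for $k=1$.

Let $W$ be a regular neighborhood of $\Gamma\cup\varepsilon\cup\Delta_1\cup\dots\cup\Delta_N$, with $M_\Gamma$ replaced by $B$. It is $B$ with $N+1$ two-handles attached. It is negative definite, $b_2(W)=N+1$, and $\partial W=Y_{\Gamma'}$.

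In $\Gamma'$ we have $(u^*)^2=-1$ and $K\cdot u^*=1$, by the analogue of (2.1). So the disk $C$, viewed in $H_2(W;\mathbb Q)$, satisfies $C^2=-1-\ell$ and $K\cdot C=\ell-1$. Thus $\Delta_1,\dots,\Delta_{N+1}$ is numerically the chain of spheres $[2^{p-2},3,2^{k-2},p+1]$, or $[2^{p-2},p+2]$ if $k=1$. Put
$$E=-\frac1p\sum_{i=1}^{N+1}\max(p-i,1)\,\Delta_i .$$
Direct computation gives
$$E\cdot\Delta_i=\delta_{i,1}+\delta_{i,N+1},\qquad E^2=K\cdot E=-1 .$$

These intersection numbers determine the coefficients of $E$ on the handles successively, starting from the end of the chain. All are integers, and the coefficient on $\varepsilon$ is $1+|\det(\Delta_1,\dots,\Delta_N)|=kp$. That handle is attached along $g_w$, and $kp\,g_w=kg_v=0$ in $H_1(B)$. Hence $E$ is the image of an integral class.

**Lemma 4.2.** *The manifold $W$ is a weak symplectic filling of its boundary. For a suitable almost complex structure making all the $\Delta_i$ holomorphic, $E$ is represented by an embedded holomorphic sphere in $W$.*

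*Proof.* By [Ar], the configuration $\Gamma\cup\varepsilon\cup\Delta_1\cup\dots\cup\Delta_N$ contracts to a point of a projective surface. Let $H\subset X$ be a general hyperplane section of that surface. Then $H^2>0$. Since $-K_X\equiv\sum(h_x+1)x$ and $h_e=0$, we have $K\cdot H=-e\cdot H<0$.

On the affine complement of $H$, the squared distance from the singular point is a plurisubharmonic exhaustion. We use a small sublevel set as the neighborhood defining $W$.

Now contract $\Gamma$ alone, give the resulting projective surface a Kähler form, and replace a much smaller neighborhood of its singular point by $B$. We obtain a closed symplectic manifold $X'\supset W$ with $b_1=0$ and $b_2^+=1$. Choose a compatible $J$ which is the original complex structure outside a small open set $O\supset B$, and is generic on $O$. Then $\partial W$ is $J$-convex, which proves the first assertion.

We use the following consequence of wall-crossing and Taubes's theorem [Ta, LL]. On such a manifold, if an integral class $A$ satisfies $A^2\ge K\cdot A$, then $A$ or $K-A$ is represented by a $J$-holomorphic curve, possibly reducible or empty.

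Since $(K-E)\cdot H<0$, the class represented is $E$. As $E\cdot H=0$, the curve misses $H$, and so it lies in $W$ by the maximum principle. Its components that miss $O$ are among $\Delta_1,\dots,\Delta_N$, on which $K\ge0$. So some component $A$ meets $O$.

If $A$ has genus $g$, genericity gives $g-1-K\cdot A\ge0$. Adjunction then gives $A^2\ge g-1$. Since $A^2<0$, the curve $A$ is an embedded sphere with $A^2=K\cdot A=-1$.

The classes $E_i=E+\Delta_1+\dots+\Delta_{i-1}$, for $1\le i\le p-1$, are integral and mutually orthogonal, of square $-1$. Evaluating on the basis $E,\Delta_1,\dots,\Delta_N$ shows that $K=\sum E_i$ on $H_2(W;\mathbb Q)$. The integers $y_i=-A\cdot E_i$ therefore satisfy $\sum y_i=1$ and $\sum y_i^2\le1$. So $A$ is one of the $E_i$. For $i\ge2$ we have $E_i\cdot\Delta_{i-1}=-1$, which contradicts positivity of intersections. Hence $A=E$. ∎

By positivity of intersections, $E,\Delta_1,\dots,\Delta_N,C$ form a single cycle. For $N=0$, this means that $E$ meets $C$ in two points, after a small perturbation.

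### 4.2. Twisted intersection forms

Let $u_0\ne u$ be the site of the first vertex blow-up, and put $m_0=m_{u_0}$. If $u_0=c$, then $m_0=d$, and we set $j=1$. Otherwise $u_0$ lies between $c$ and a leaf of multiplicity $j$, and $m_0=h_{u_0}d+sj$ with $s\ge1$. In both cases:

- The neighbors of $u_0$ at the time of that blow-up have multiplicities with greatest common divisor $j$.
- All later vertices have multiplicities divisible by $m_0$.

Let $\Gamma_1$ be the component of $\Gamma'-u_0$ containing $u$. Let $\mu_i$ be the multiplicities of a curvetta of $u$ at the points blown up in passing from $u_0$ to $u$, and put
$$\eta=1+\sum\mu_i^2\ge2 .$$
If $u$ were decorated $-1$, then $\Gamma_1$ would be the exceptional divisor of these blow-ups, and $(u^*)^2$ would be $-\sum\mu_i^2$. With the decoration $-2$ we get
$$(u^*)^2=-1+1/\eta\qquad\text{in }\Gamma_1 .\tag{4.1}$$

An $L$-space is never a boundary component of a weak symplectic semi-filling with disconnected boundary [OS2, Theorem 1.4]. Apply this to the finite covers of $B$ and of $W$. For both manifolds, it shows that the fundamental group of the boundary surjects onto every finite quotient of the fundamental group.

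By (2.1), the homomorphism $H_1(Y_\Gamma)\to\mathbb Z/m$ given by $g_x\mapsto m_x$ is, up to sign, linking with $kg_v$. The kernel of the surjection $H_1(Y_\Gamma)\to H_1(B)$ is isotropic and contains $kg_v$. So this homomorphism descends to $H_1(B)$.

Its reduction modulo $m_0$ extends over $W$. It also extends over the manifold $V$ obtained from $W$ by attaching the handle $e$. On $\partial V=Y_0$ it is the degree over the base circle.

Every $\zeta$ with $\zeta^{m_0}=1\ne\zeta^j$ thus defines a local system. Write $q(\zeta)=|1-\zeta|^2$, and note that $q(e^{2\pi i/d})=k$.

**Lemma 4.3.** *For such $\zeta$ the following hold.*

1. *The meridian $g_u$ is null-homologous in $Y_{\Gamma'}$ with twisted coefficients. Its linking number with a parallel fiber is $1-1/\eta$, in place of the untwisted value $1$.*
2. *The space $H_2(W;\zeta)$ has dimension $b_2(W)+1$ and signature $-b_2(W)+\operatorname{sgn}(k-q(\zeta))$.*

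*Proof.* (1) The local system is trivial on the part of $Y_{\Gamma'}$ corresponding to $\Gamma_1$. The Seifert piece of $u_0$ contains a loop with holonomy $\zeta'\ne1$. The torus of fibers over this loop, cut open, has twisted boundary $(\zeta'-1)g_{u_0}$. So $g_{u_0}$ bounds a twisted chain in that piece.

This chain can replace the meridian disk which $g_{u_0}$ bounds in $Y_{\Gamma_1}$. Twisted linking numbers of meridians of $\Gamma_1$ are therefore those of $Y_{\Gamma_1}$, and (4.1) applies.

(2) By (1), the handle $e$ contributes a class of twisted square $-1/\eta$, whereas its untwisted square is zero. Hence
$$H^1(Y_{\Gamma'};\zeta)\cong H^1(Y_0;\zeta),\qquad\sigma_\zeta(V)=\sigma_\zeta(W)-1,\qquad\sigma(V)=-b_2(W).$$

The manifold $Y_0$ is surgery on the link $L_0$ of the singular point of $F$. This is the positive torus link $T(3,3)$, $T(2,4)$ or $T(2,3)$. The linking matrix is the intersection matrix of $F$. It has signature $1-k$, and its entries sum to zero. Every meridian has holonomy $\zeta$.

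The surgery formula of Casson and Gordon [CG, Lemma 3.1] then reads
$$\sigma_\zeta(V)-\sigma(V)=\sigma_{L_0}(\zeta)-(1-k).$$
The Levine–Tristram signatures of these three links are $\sigma_{L_0}(\zeta)=-k+\operatorname{sgn}(k-q(\zeta))$. This gives the stated signature.

For the dimension, we first show that $H^1(W;\zeta)\to H^1(Y_{\Gamma'};\zeta)$ is injective. A nonzero class in the kernel would give a nonzero cocycle with values in $\mathbb Z[\zeta]$ that vanishes on the boundary group. Reduce it modulo a large prime. We obtain a finite affine quotient of $\pi_1(W)$ onto which the boundary group does not surject, which is impossible.

The monodromy of $Y_0$ has eigenvalues $e^{\pm2\pi i/d}$. If $q(\zeta)\ne k$, the Wang sequence gives $H^1(Y_0;\zeta)=0$, so $H^1(W;\zeta)=0$.

Suppose that $q(\zeta)=k$ and $0\ne\theta\in H^1(W;\zeta)$. By (1), $\theta$ extends over $V$, and its restriction to $Y_0$ is nonzero. On a torus fiber it restricts to an eigenvector with non-real eigenvalue. So the untwisted class $\theta\cup\bar\theta$ is nonzero on that fiber.

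However, $\theta\cup\bar\theta$ vanishes on spheres, and $H_2(V;\mathbb Q)$ is spanned by spheres. These are $E,\Delta_1,\dots,\Delta_N$, and the union of $C$ with the core of $e$. This is a contradiction.

Thus $H^1(W;\zeta)=0$ in all cases. Since $H^0(Y_{\Gamma'};\zeta)=0$, duality gives $H_3(W;\zeta)=0$. The dimension of $H_2(W;\zeta)$ is then the Euler characteristic of $W$. ∎

Let $\nu\in\mathbb Z/m_0$ be the image of a loop running once around the cycle $E,\Delta_1,\dots,\Delta_N,C$.

**Lemma 4.4.** *If $\zeta^{m_0}=1\ne\zeta^j$, then $k-\eta\,q(\zeta^\nu)$ is zero or has the same sign as $k-q(\zeta)$. In particular, it vanishes when $q(\zeta)=k$.*

*Proof.* The chain of spheres $E,\Delta_1,\dots,\Delta_N$ spans a negative-definite subspace of $H_2(W;\zeta)$ of dimension $b_2(W)$. By Lemma 4.3(2), its orthogonal complement is a line on which the form has sign $\operatorname{sgn}(k-q(\zeta))$.

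By Lemma 4.3(1), $C$ closes up to a twisted class. The twisted Gram matrix of the cycle differs from the untwisted one in two ways: one intersection point is weighted by $\zeta^\nu$, and $C^2$ is larger by $1/\eta$.

Ignore the second change for the moment, and blow down $E,\Delta_1,\dots,\Delta_{p-2}$ algebraically. What remains is the form
$$-\sum_{i=0}^{k-1}|y_i-y_{i+1}|^2,\qquad y_k=\zeta^\nu y_0,$$
where $y_0$ is the coefficient of $C$. Its maximum subject to $y_0=1$ is $-q(\zeta^\nu)/k$. The projection of $C$ to the line therefore has square $1/\eta-q(\zeta^\nu)/k$. ∎

### 4.3. The proof of Proposition 4.1

Put $\omega=e^{2\pi i/m_0}$ and $r=\lfloor m_0/d\rfloor\ge1$. Since $j\le d/2$, Lemma 4.4 applies to $\omega^i$ for $1\le i\le\lceil m_0/d\rceil$. The last of these has $q\ge k$, which shows that $\nu\ne0$.

For $1\le i\le r$ we get $q(\omega^{i\nu})\le k/\eta<2$. So all these powers lie in the open right half-plane. Write $\omega^\nu=e^{\sqrt{-1}\,\phi}$ with $|\phi|<\pi/2$. Induction on $i$ gives $r|\phi|<\pi/2$. Since $|\phi|\ge2\pi/m_0$, we conclude that
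$$4\eta\sin^2(\pi r/m_0)\le k.\tag{4.2}$$

If $\eta=2$, then $u$ comes from $u_0$ by a single vertex blow-up. So $h_{u_0}=2$, $m_0\ge2d+1$ and $r/m_0\ge2/(3d-1)$. For $d=3,4,6$, the left side of (4.2) is at least $4$, $2.33$, $1.04$, respectively. Each exceeds $k$.

If $\eta\ge3$, we use $r/m_0\ge1/(2d-1)$. For $d=3,4$, the left side is at least $4.14$, $2.25$, which again exceeds $k$. For $d=6$, we have $r/m_0\geq1/10$ unless $m_0=11$. Since $12\sin^2(\pi/10)>1$ and $16\sin^2(\pi/11)>1$, only one case survives:
$$k=1,\qquad m_0=11,\qquad\eta=3 .$$

In this case $h_{u_0}=j=1$, and $u$ comes from $u_0$ by a vertex blow-up followed by an edge blow-up. So in $\Gamma$ the vertex $u$ is adjacent to $u_0$ and to a leaf $w'$ decorated $-2$. We repeat the construction one level lower.

After creating $u_0$, blow up two general points on it, obtaining $e$ and $u$. Over one general point of $u$ create the chain of Section 4.1. Over another create a chain $[2,1]$, consisting of $w'$ and a curve $\varepsilon'$. Let $C'$ be a curvetta of $\varepsilon'$.

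Define $W$ as before, now including $\varepsilon'$, so that $b_2(W)=p$. In its rational homology,
$$C^2=-(p+3),\qquad C'^2=-4,\qquad C\cdot C'=-2 .$$

Put $E'=-C'/2$. Then $E'^2=K\cdot E'=-1$, $E'\cdot C'=2$ and $E'\cdot C=1$. The coefficients of $E'$ on $\varepsilon'$ and $\varepsilon$ are $2$ and $p-1$. Since $g_v=0$ in $H_1(B)$, the relations along the two legs at $u$ give $2g_{w'}=g_u=-(p-1)g_w$. So $E'$ is integral.

Define $E$ by the earlier formula, with $C+E'$ in place of $C$. It is integral, it has the same intersection numbers as before, and it is orthogonal to $C'$.

The proof of Lemma 4.2 applies to both classes, with the orthogonal system $E_1,\dots,E_{p-1},E'$. Now $K\cdot\Delta_i=0$ for $i\le N$. So each holomorphic representative consists of exactly one exceptional sphere, of class $E$ or $E'$, together with copies of these $\Delta_i$. The coefficient on $\varepsilon'$ tells the two classes apart. Hence $E$ and $E'$ are represented by disjoint holomorphic spheres.

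Lemma 4.3 holds for this $W$, with $u_0$ in place of $u$ and $\eta=1$. Its proof is unchanged, and the case $q(\zeta)=1$ does not occur for eleventh roots of unity. So the orthogonal complement of $E_1,\dots,E_{p-1},E'$ in $H_2(W;\zeta)$ is a line of sign $\operatorname{sgn}(1-q(\zeta))$.

The twisted products are $C^2=-(p+2)$, $C'^2=-3$ and $|C\cdot C'|=1$. Let $\nu'\in\mathbb Z/11$ be the image of the loop formed by $C'$ and $E'$. The projections $\bar C,\bar C'$ to the line satisfy
$$\bar C^2=1-q(\zeta^\nu),\qquad\bar C'^2=1-q(\zeta^{\nu'}),\qquad|\bar C\cdot\bar C'|\le1+|1+\zeta^{\nu'}| .$$

The signs at $\zeta=e^{2\pi i/11}$ force $\nu,\nu'\in\{0,\pm1\}$. The signs at $\zeta=e^{10\pi i/11}$ exclude $0$. At this last value of $\zeta$ we then have
$$\bar C^2\,\bar C'^2>8,\qquad|\bar C\cdot\bar C'|^2<2 .$$
These two numbers must be equal for vectors on a line. This contradiction proves Proposition 4.1, and with it Theorem 1.4. ∎

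### 4.4. The proof of Corollary 1.6

Part (1) combines Theorems 1.4 and 1.5 with the smoothings of [SSW].

For (2), let $\Gamma$ be fillable, with no node decorated $-2$. Comparing $c_1^2-3\sigma-2\chi$ for the filling and for $M_\Gamma$ gives $K^2=-|\Gamma|$, see [Go]. So Theorem 2.1 applies, and we may assume that $\Gamma$ has a presentation.

If this presentation contained two consecutive vertex blow-ups, or ended with one, then the first blow-up of that run would leave a node decorated $-2$. Hence every vertex blow-up is followed by an edge blow-up. The proof of Lemma 2.3 then shows that $\Gamma$ is rational.

The same observation shows that every graph in $\mathcal V$ has a node decorated $-2$, and so does every graph in $\mathcal E$ with two nodes. By Theorem 1.4, $\Gamma$ lies in $\mathcal G\cup\mathcal W\cup\mathcal N\cup\mathcal M$ or is a star-shaped member of $\mathcal E$. All of these have rational homology disk smoothings [SSW, BS]. Conversely, the Milnor fiber of such a smoothing is a Stein filling. ∎
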